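\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title{Variational thermodynamic identity and multicritical Maxwell's law\\ for charged and rotating AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain one variational identity for the mass of the four-charge AdS black hole and of the general Kerr-AdS black hole in every dimension. It gives the heat capacity in all canonical, grand canonical and mixed ensembles, and contains the relation found by Zhao and Jing for the RN-AdS black hole. We then use it to solve Maxwell's law with many conjugate pairs. At zero pressure in dimension $d=2N+1+\epsilon$, with $\epsilon=0$ or $1$, the maximal number of coexisting phases is exactly $\lfloor N/2\rfloor+\epsilon$. At positive pressure and large enough $d$, any prescribed finite list of ordinary, critical and higher critical phases occurs as the set of global minima of the Kerr-AdS free energy. In particular, vacuum Einstein gravity has critical points with every odd exponent $\delta=5,7,9,\dots$, besides the Van der Waals value $\delta=3$.
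\end{abstract}

\section{Introduction}

The charged AdS black hole has a first order phase transition of liquid-gas type in the canonical ensemble, as was found by Chamblin \emph{et al.} \cite{Chamblin}. After the cosmological constant was included in the first law as a pressure \cite{Kastor,CGKP}, Kubiz\v{n}\'ak and Mann showed that the critical exponents of this transition are those of the Van der Waals fluid \cite{KM}, and Spallucci and Smailagic solved its equal area law \cite{SS}. Zhao and Jing \cite{ZJ} stressed that the RN-AdS black hole has three conjugate pairs. They wrote a cyclic identity for such a system, used it to relate the coefficients of two ensembles, and put Maxwell's law in the form $\oint(\Phi\,dQ+V\,dP)=0$.

For more than three pairs, general relations between ensembles can be written with Hessians and Jacobians \cite{Dolan,Mansoori}. To evaluate them one needs the mass as a function of the entropy and the charges. Explicit mass formulas exist for the Kerr-Newman-AdS black hole \cite{CCK} and for pairwise equal charges \cite{CGLP}, but the Kerr-AdS black hole with unequal spins is usually treated by solving numerically for the parameters of the metric. We replace this step by a convex minimization which covers both the charged and the rotating case (Theorem \ref{th1}).

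Additional pairs also change the solutions of Maxwell's law. Altamirano \emph{et al.} found a triple point for the six-dimensional Kerr-AdS black hole \cite{Alt1}, and phase transitions for the asymptotically flat Myers-Perry black hole \cite{Alt2}. Later, Wu and Mann found a quadruple point in $d=8$ and a quintuple point in $d=10$, and proposed that each new rotation can add one phase \cite{WM}. These results are numerical. The words ``tricritical'' and ``multicritical'' refer there to the meeting of ordinary phases, and not to a new kind of critical point. Critical points with unusual exponents are known in theories with extra couplings, such as Lovelock gravity \cite{DKKM}. We know of no earlier example in vacuum Einstein gravity.

We prove two results on this problem. Theorem \ref{th2} gives the exact maximal number of coexisting phases at zero pressure in every dimension. There a new phase costs two rotations. Theorem \ref{th3} shows that at positive pressure the Kerr-AdS family has critical points of every order in the sense of Landau theory, that they minimize the free energy globally, and that they coexist in any prescribed combination. As in \cite{Alt1,WM}, stability always means thermodynamic stability within the given family of solutions at fixed charges.

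Section 2 derives the identity and the coefficients in all ensembles. Section 3 treats Maxwell's law, first at zero and then at positive pressure. Section 4 collects the results and states what remains open.

\section{Variational thermodynamic identity and its applications}

The cyclic identity of \cite{ZJ} expresses one derivative of an equation of state through three others. This suffices for the RN-AdS black hole, whose equation of state is explicit. With many charges we first need a usable equation of state.

\subsection{Variational identity in charged and rotating AdS black holes}

We set Newton's constant to one and write $g=1/l$, so that $P=(d-1)(d-2)g^2/16\pi$. The static four-charge black hole of four-dimensional gauged supergravity has \cite{CGKP}
\begin{equation}\label{stu}
M=\mu+\frac14\sum_{i=1}^4e_i,\qquad Q_i=\frac12\sqrt{e_i(e_i+2\mu)},\qquad S=\pi\prod_{i=1}^4(r+e_i)^{1/2},
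\end{equation}
where the horizon satisfies $r^2-2\mu r+g^2\prod_i(r+e_i)=0$. For $Q_i=Q/2$ this is the RN-AdS black hole with $r_+=r+e_i$.

The Kerr-AdS black hole in dimension $d=2N+1+\epsilon\ge4$, with $\epsilon\in\{0,1\}$, has $N$ rotation parameters $a_i$ with $\Xi_i=1-g^2a_i^2>0$. Put
\[
n=d-2,\qquad s=\frac{S}{2\pi},\qquad \tau=2\pi T,\qquad \kappa=\frac{8\pi}{\mathcal A},
\]
where $\mathcal A$ is the area of the unit $n$-sphere. We also put $a_i=J_i=0$ for $N<i\le n$; there is at least one such index. After the mass parameter is eliminated by the horizon equation, the thermodynamic quantities of \cite{GPP,CGKP} read
\begin{gather}
\kappa s=r^{\epsilon-1}\prod_{i=1}^N\frac{r^2+a_i^2}{\Xi_i},\label{ent}\\
M=u\sum_{i=1}^n\frac{1+g^2a_i^2}{\Xi_i},\qquad J_i=\frac{2ua_i}{\Xi_i},\qquad u\equiv\frac{s(1+g^2r^2)}{2r},\label{MJ}\\
\tau=\frac{\partial M}{\partial s}=\frac{1+g^2r^2}{r}\Big(W+\frac\epsilon2\Big)-\frac1r,\qquad W\equiv\sum_{i=1}^N\frac{r^2}{r^2+a_i^2}.\label{temp}
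\end{gather}

\begin{theorem}\label{th1}
For both families,
\begin{equation}\label{var}
M=\min\Big\{\frac12\sum_{i=1}^n\Big(Az_i+\frac{Bs^2+q_i^2}{z_i}\Big)\ :\ z_i>0,\ \ \prod_{i=1}^nz_i=\kappa s^p\Big\},
\end{equation}
with the following data:
\[
\begin{array}{l|ccccccc}
 & n&p&\kappa&A&B&s&q_i\\ \hline
\text{four-charge}&4&2&1&1/4&g^2/4&S/\pi&Q_i\\
\text{Kerr-AdS}&d-2&d-1&8\pi/\mathcal A&g^2&1&S/2\pi&J_i
\end{array}
\]
\end{theorem}

\begin{proof}
In the variables $\ln z_i$ the constraint is a hyperplane. On it the sum has positive definite Hessian and tends to infinity at infinity. So there is a unique minimizer. It is characterized by the constraint and the existence of a multiplier $y$ with
\begin{equation}\label{stat}
\frac{Bs^2+q_i^2}{z_i}-Az_i=2y,\qquad i=1,\dots,n.
\end{equation}

For the charged family take $z_i=r+e_i$. The constraint is the entropy formula, and the horizon equation gives $(Bs^2+Q_i^2)/z_i=(e_i+2\mu-r)/4$. Thus (\ref{stat}) holds with $y=(\mu-r)/4$, and the sum equals the mass in (\ref{stu}).

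For the rotating family take $z_i=s(r^2+a_i^2)/(r\Xi_i)$. The constraint is (\ref{ent}). The identity $r^2\Xi_i^2+a_i^2(1+g^2r^2)^2=(r^2+a_i^2)(1+g^4a_i^2r^2)$ gives
\[
\frac{s^2+J_i^2}{z_i}=\frac{s(1+g^4a_i^2r^2)}{r\Xi_i}.
\]
Subtracting $g^2z_i$ gives $s(1-g^2r^2)/r$ for every $i$, which is (\ref{stat}). Adding $g^2z_i$ gives $2u(1+g^2a_i^2)/\Xi_i$, so the sum equals the mass in (\ref{MJ}).
\end{proof}

In the rotating case every choice of $s>0$ and $J_i$ comes from exactly one set $(r,a_i)$. Indeed, given the minimizer, we must take $r=z_n/s$, and (\ref{MJ}) then fixes the $a_i$. Since (\ref{stat}) has only one positive root, each $z_i$ has the form used above, and the constraint yields (\ref{ent}). The horizon function $r^{\epsilon-2}(1+g^2r^2)\prod_{i\le N}(r^2+a_i^2)$ is convex in $\ln r$ and its slope has the sign of $\tau$, so $r$ is the event horizon whenever $\tau>0$. We will use three further facts.

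\begin{itemize}
\item[(a)] $M$ is analytic in $s$, $J_i$ and $g^2$, including at $g=0$, because the minimum is nondegenerate.
\item[(b)] At fixed $J_i$ and $g$, $M$ is convex in $\ln s$, because (\ref{var}) minimizes a jointly convex function of $(\ln s,\ln z_i)$ under a linear constraint. Hence $\tau$ stays positive once it is positive.
\item[(c)] At fixed $J_i$ and $g$, $r$ increases with $s$. For given $r$, the $|a_i|$ obtained from (\ref{MJ}) do not increase with $s$, so (\ref{ent}) has at most one solution $s$. The continuous map $s\mapsto r$ is thus injective. It is increasing because $r^n\le\kappa s$.
\end{itemize}

\subsection{Relations of thermodynamical coefficients between all ensembles}

By (\ref{var}) the potential conjugate to $q_i$, which is $\Phi_i$ or $\Omega_i$, equals $q_i/z_i$. An ensemble is specified by fixing, for each $i$, either the charge or the potential. Define
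\begin{equation}
b_i=\frac{Bs^2}{z_i},\qquad c_i=\frac{q_i^2}{z_i},\qquad D_i=\frac12(Az_i+b_i\pm c_i),
\end{equation}
with the upper sign for a fixed charge and the lower sign for a fixed potential. Differentiating (\ref{var}) with respect to $s$ gives $TS=\sum_ib_i-py$.

Let a dot denote $d/d\ln s$ at fixed $P$ in the chosen ensemble, and let $\eta_i=\dot z_i/z_i$. Then $\dot b_i=b_i(2-\eta_i)$ and $\dot c_i=\mp c_i\eta_i$. From (\ref{stat}) and $\sum_i\eta_i=p$ we find
\[
\eta_i=\frac{b_i-\dot y}{D_i},\qquad \dot y=\frac{\sum_ib_i/D_i-p}{\sum_i1/D_i}.
\]
The derivative of $TS$ is $TS+TS^2/C$, where $C=T\,dS/dT$. Therefore, wherever the denominators are nonzero,
\begin{equation}\label{heat}
\frac{TS^2}{C}=py+\sum_i\Big(b_i-\frac{b_i^2}{D_i}\Big)+\frac{\big(\sum_ib_i/D_i-p\big)^2}{\sum_i1/D_i}.
\end{equation}
This one formula covers the $16$ ensembles of the charged family and the $2^N$ ensembles of the rotating family. A change of ensemble only changes the sign of $c_i$ in $D_i$.

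For the RN-AdS black hole all $z_i$ equal $r_+$. With equal signs the right side of (\ref{heat}) is $2y+D_i$, and
\begin{equation}
C_{P,Q}=2S\,\frac{8PS^2+S-\pi Q^2}{8PS^2-S+3\pi Q^2},\qquad
C_{P,\Phi}=2S\,\frac{8PS^2+S-\pi Q^2}{8PS^2-S+\pi Q^2}.
\end{equation}
Their ratio is the relation obtained in \cite{ZJ}. (The sign of $S$ in the common numerator is misprinted there, and cancels from the ratio.)

\section{Multicritical Maxwell's law in Kerr-AdS black hole}

For the rotating family the law of \cite{ZJ} reads $\oint(\sum_i\Omega_i\,dJ_i+V\,dP)=0$, along an isothermal path whose ends have the same $P$ and $J_i$. The integrand is $dG$ with $G=M-TS$, so the law says that the two ends have equal Gibbs free energy. We want to know what its solutions are.

Fix $P$, the $J_i$ and a temperature $T_0=\tau_0/2\pi>0$. A \emph{phase} is a local minimum of
\[
F(s)=M(s)-\tau_0s .
\]
Phases with entropies $S_1<\dots<S_m$ \emph{coexist} if $F$ takes the same value $G$ at all of them, that is, if
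\begin{equation}\label{maxwell}
\int_{S_i}^{S_{i+1}}(T-T_0)\,dS=0,\qquad i=1,\dots,m-1 .
\end{equation}
A phase has \emph{order} $k$ if $F-G$ has a zero of order $2k$ there. Order $1$ is an ordinary phase with finite positive heat capacity. Order $2$ is a Van der Waals critical point, order $3$ is a tricritical point of Landau theory, and so on.

\subsection{Exact number of phases at zero pressure}

\begin{theorem}\label{th2}
Let $d=2N+1+\epsilon\ge4$.
\begin{itemize}
\item[(i)] At $P=0$, at most $\lfloor N/2\rfloor+\epsilon$ phases coexist.
\item[(ii)] Let $k_1,\dots,k_m$ be positive integers with sum $\lfloor N/2\rfloor$. At $P=0$ there are $T_0$ and $J_i$ for which phases of these orders coexist, together with one more ordinary phase if $d$ is even. They have the lowest free energy among all Myers-Perry black holes with this temperature and these angular momenta. In particular, the bound in (i) is attained.
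\item[(iii)] Each pattern in (ii) also occurs, as a set of coexisting local minima, at small $P>0$.
\end{itemize}
\end{theorem}

We first reduce the problem to one about polynomials. At $g=0$ the inequality of the arithmetic and geometric means evaluates (\ref{var}) and gives the Myers-Perry mass formula
\begin{equation}
M^n=\frac{(n/2)^n}{\kappa}\,s^{\epsilon-2}\prod_{i=1}^N(s^2+J_i^2).
\end{equation}
Thus $sM'/M\le1-1/n$, and every phase has $G>0$. Put $\sigma=\tau_0s/G$ and $x=\sigma^2$. Then $F-G$ has the same sign and the same zeros, with multiplicity, as
\begin{equation}\label{Psi}
\Psi=\sigma^{2-\epsilon}\big[(M/G)^n-(1+\sigma)^n\big]=\cP(x)-f(\sigma),
\end{equation}
where
\begin{equation}\label{Pdef}
f(\sigma)=\sigma^{2-\epsilon}(1+\sigma)^n,\qquad
\cP(x)=\frac{(n/2)^n}{\kappa G\tau_0^{\,n-1}}\prod_{i=1}^N\Big(x+\frac{\tau_0^2J_i^2}{G^2}\Big).
\end{equation}
Conversely, at any given $\tau_0$, every polynomial of degree $N$ with negative roots and $\cP(0)>0$ arises from some $G$ and $J_i$.

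Since $f$ has degree $2N+1$, the function $\cP_0(x)=f(\sigma)+f(-\sigma)$ is a polynomial of degree $N$ in $x$. Writing $\cP=\cP_0+R$, we obtain
\begin{equation}\label{reflect}
\Psi=R(x)-\chi(x),\qquad \chi(x)=\sigma^{2-\epsilon}(\sigma-1)^n,\qquad \deg R\le N .
\end{equation}
Both the bound and the construction come from the zero of order $n$ that $\chi$ has at $x=1$.

\begin{proof}[Proof of (i)]
Suppose that $m$ phases coexist. Both $\Psi$ and $\Psi/x$ have $m$ strict local minima with value zero, and tend to $-\infty$ as $x\to\infty$. After a small positive constant is subtracted, each has at least $2m+1$ sign changes on $x>0$. By Rolle's theorem each differentiation removes at most one sign change.

Let $d$ be even, so that $n=2N$. The nonpolynomial part of $\Psi$ is $-\sum_{i=0}^N\binom{2N}{2i}x^{i+1/2}$. Hence $x^{N+1/2}\,d^{N+1}\Psi/dx^{N+1}$ is a polynomial of degree $N$. By (\ref{reflect}) it is divisible by $(x-1)^{N-1}$, and the remaining factor is linear. It thus has at most two sign changes for even $N$, and at most one for odd $N$. We get $2m+1\le N+3$ and $2m+1\le N+2$ respectively. In both cases $m\le\lfloor N/2\rfloor+1$.

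Let $d$ be odd, so that $n=2N-1$. Now $\Psi/x$ is the sum of $\cP(0)/x$, a polynomial of degree at most $N-1$, and $-\sum_{i=0}^{N-1}\binom{2N-1}{2i+1}x^{i+1/2}$. The $N$th derivative of the last term is $x^{1/2-N}$ times a polynomial of degree $N-1$ with negative leading coefficient. This derivative equals that of $-(\sigma-1)^{2N-1}$, so it vanishes to order $N-1$ at $x=1$. Therefore
\[
x^{N+1}\frac{d^N}{dx^N}\frac{\Psi}{x}=(-1)^NN!\,\cP(0)-\gamma\,x^{3/2}(x-1)^{N-1},\qquad\gamma>0 .
\]
Recall that $\cP(0)\ge0$. For odd $N$ the right side is never positive, so $2m+1\le N$. For even $N$ it is nonnegative on $(0,1]$ and decreasing beyond, so $2m+1\le N+1$. In both cases $m\le\lfloor N/2\rfloor$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $j=2\lfloor N/2\rfloor$. We begin with $R=\alpha(x-1)^j$, $\alpha>0$, for which
\begin{equation}
\Psi=(x-1)^j\,[\alpha-h(\sigma)],\qquad h(\sigma)=\frac{\sigma^{2-\epsilon}(\sigma-1)^{n-j}}{(\sigma+1)^j}.
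\end{equation}
For $\sigma>1$ we have $h'/h>(2N+1-2j)/(\sigma+1)>0$. So $h$ increases there from $0$ to $\infty$, and equals $\alpha$ at a single point $\sigma_*>1$.

For odd $d$, $h$ is negative on $(0,1)$, and we take $\alpha$ small. For even $d$, $h$ is positive on $(0,1)$, and
\[
\frac{\sigma h'}{h}=1-\frac{(n-j)\sigma}{1-\sigma}-\frac{j\sigma}{1+\sigma}
\]
has negative derivative there. So $h$ has a unique and nondegenerate maximum $\sigma_0\in(0,1)$, and we take $\alpha=h(\sigma_0)$. In this case $n\ge2j$. The bounds $1-\sigma\le e^{-\sigma}$ and $(1-\sigma)/(1+\sigma)\le e^{-2\sigma}$ then give $h\le\sigma e^{-n\sigma}$ on $(0,1)$, so that $\alpha<1/n$.

In either case $\Psi\ge0$ on $(0,\sigma_*)$. Its only zeros there are one of order $j$ at $\sigma=1$ (absent if $j=0$) and, for even $d$, a double zero at $\sigma_0$.

We next check that the angular momenta are real. At $x=-\tan^2\theta$ with $0\le\theta<\pi/2$,
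\begin{equation}
\cos^n\theta\;\cP(-\tan^2\theta)=\alpha\cos^{n-2j}\theta-
\begin{cases}2\tan\theta\,\sin n\theta,& d\text{ even},\\ 2\tan^2\theta\,\cos n\theta,& d\text{ odd}.\end{cases}
\end{equation}
This is positive at $\theta=0$. For even $d$ take $\theta_i=(2i-1)\pi/2n$, $i=1,\dots,N$. Since $2\tan\theta_i>\pi/n>\alpha$, the sign at $\theta_i$ is $(-1)^i$. For odd $d$ take $\theta_1=\pi/4n$ and $\theta_i=(i-1)\pi/n$, $i=2,\dots,N$. For small $\alpha$ the sign is again $(-1)^i$. Hence $\cP$ has $N$ simple negative roots and $\cP(0)>0$, as (\ref{Pdef}) requires.

No black hole of temperature $T_0$ has $\sigma\ge\sigma_*$. Indeed, in that range
\[
F-G=-G(1+\sigma)\big[1-(1-\psi)^{1/n}\big],\qquad
\psi=-\frac{\Psi}{f}=\Big(\frac{\sigma-1}{\sigma+1}\Big)^n\Big(1-\frac\alpha h\Big).
\]
Here $0\le\psi<1$ and $\psi'>0$, so $F'<0$. All stationary points of $F$ therefore lie in the region where $F\ge G$.

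It remains to split the zero at $x=1$. Choose distinct $x_1,\dots,x_m$ near $1$, and let $\omega(x)=\prod_i(x-x_i)^{2k_i}$. Let $I$ be the Hermite interpolant of $\chi$ at the zeros of $\omega$, of degree less than $j$, and put $h_\omega=(\chi-I)/\omega$. The function $h_\omega$ is a divided difference of $\chi$. As the $x_i$ tend to $1$, we have $I\to0$ and $h_\omega\to h$. The latter convergence is uniform near $x=0$, and holds with all derivatives on compact subsets of $(0,\infty)$. We now take
\[
R=I+\alpha\omega,\qquad\text{so that}\qquad \Psi=\omega\,(\alpha-h_\omega),
\]
where for even $d$ we reset $\alpha$ to the maximum of $h_\omega$ near $\sigma_0$. For $x_i$ close enough to $1$, $\Psi$ has the required zeros and is nonnegative up to a simple zero near $\sigma_*$. The roots of $\cP$ stay simple and negative. The inequality $F'<0$ beyond the last zero also persists, by continuity on bounded intervals and because $M'\to0$ uniformly as $s\to\infty$.
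\end{proof}

\begin{proof}[Proof of (iii)]
Keep $\tau_0$ fixed. Since the roots of $\cP$ are simple and nonzero, its $N+1$ coefficients are local analytic coordinates for $(G,J_1,\dots,J_N)$. Define $\Psi$ for $g\ne0$ by the first expression in (\ref{Psi}). By (a) it equals $\cP-f+O(g^2)$, analytically in all variables. We impose a zero of order $2k_i$ at each $x_i$ and, for even $d$, the vanishing of the minimum value near $\sigma_0$. These are $j+\epsilon\le N+1$ equations. At $g=0$ their linearization in $\cP$ is the evaluation of a polynomial of degree at most $N$ on $j+\epsilon$ Hermite data, which is surjective. The implicit function theorem gives a solution for small $g^2$. The first nonvanishing derivative at each zero remains positive.
\end{proof}

For example, two phases can first coexist at $P=0$ in $d=6$, and three in $d=10$, while no coexistence is possible in $d=7$. A phase of order $k$ exists in $d=4k+1$, so a tricritical point with $T-T_0\propto(S-S_1)^5$ exists in $d=13$.

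\subsection{Critical points of every order at positive pressure}

The phases in Theorem \ref{th2}(iii) are metastable, because at small pressure a large AdS black hole of the same temperature has lower free energy. In high dimension we can exclude every competing black hole of the family.

\begin{theorem}\label{th3}
Let $k_1,\dots,k_m$ be any positive integers. There is a $d_0$ such that, for every $d\ge d_0$ and every $P>0$, one can choose $T_0$ and $J_i$ so that $F$ has exactly $m$ global minima on $s>0$. Listed by increasing entropy, they have orders $k_1,\dots,k_m$.

For $m=1$ and $k_1=k\ge2$, the isotherm at fixed $J_i$ through this state obeys
\begin{equation}\label{delta}
P-P_c\sim\mathrm{const}\cdot(V-V_c)^{\delta},\qquad\delta=2k-1,
\end{equation}
with a nonzero constant.
\end{theorem}

\begin{proof}
By scaling we may set $g=1$. Let $k=\sum_ik_i$ and $\delta=2k-1$. We construct a model isobar, approximate it by a Kerr-AdS isobar, control the rest of that isobar, and then remove the error of the approximation exactly.

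\medskip\noindent\emph{The model isobar.}
For odd $\nu$ consider the rational function
\[
H_\nu(\sigma)=\frac{(1+\sigma)^\nu-(1-\sigma)^\nu}{(1+\sigma)^\nu+(1-\sigma)^\nu},
\]
which is familiar from Pad\'e approximation of the square root. For $\sigma>0$, $H_\nu-1$ is $(\sigma-1)^\nu$ times a positive function. We have $H_\nu'(0)=\nu$, and $H_\nu\sim\sigma/\nu$ at infinity. Since $H_\nu=\tanh(\nu\,\mathrm{artanh}\,\sigma)$, its poles are $\pm i\tan\phi_b$ with $\phi_b=(2b-1)\pi/2\nu$, $1\le b\le(\nu-1)/2$. The residues are $\sec^2\phi_b/\nu>0$. It follows that
\begin{equation}\label{model}
\Theta(\sigma)\equiv\frac{H_\delta+H_{3\delta}}2=\lambda\sigma+\sum_{b=1}^K\frac{w_b\,\sigma}{\sigma^2+t_b^0},\qquad\lambda=\frac2{3\delta},
\end{equation}
with $w_b>0$, distinct $t^0_b>0$ and $K=(3\delta-1)/2\ge\delta$. The function $\Theta-1$ is $(\sigma-1)^\delta$ times a positive function, and
\begin{equation}\label{slope}
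\Theta'(0)=\lambda+\sum_b\frac{w_b}{t_b^0}=2\delta .
\end{equation}
We write $\Theta(\sigma;t)$ for the right side of (\ref{model}) with $t^0$ replaced by a nearby $t$. We fix $\sigma_-=1/(4\delta)$ and $\sigma_+=12\delta$.

\medskip\noindent\emph{The black hole isobar.}
For large $N$ put
\[
L=\lfloor\sqrt N\rfloor,\qquad N_0=N-\sum_b\lfloor Lw_b\rfloor,\qquad \rho=\sqrt{\lambda L/N_0}.
\]
Define a reference black hole as follows. Its radius is the root $r<1$ of $2r/(1+r^2)=\rho$. For each $b$, it has $\lfloor Lw_b\rfloor$ rotation parameters with $2a_i/(1-a_i^2)=\rho\sqrt{t_b}$. The other $N_0$ rotation parameters equal $1/2$. Let $s_c$ and $u_c$ be its values of $s$ and $u$, so that $s_c=\rho u_c$.

We vary $s$ at the fixed angular momenta of this black hole. From now on $\sigma=s/s_c$, $v=u/u_c$ and $\tau_0=2L/\rho$. By (\ref{MJ}),
\begin{equation}\label{ra}
\frac{2r}{1+r^2}=\frac{\rho\sigma}{v},\qquad
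\frac{2a_i}{1-a_i^2}=\frac{\rho\sqrt{t_b}}{v}\quad\text{or}\quad\frac4{3v},\qquad
M=\sum_{i=1}^n\sqrt{u^2+J_i^2}.
\end{equation}
Equation (\ref{temp}) and $dM=\tau\,ds$ become
\begin{equation}\label{ode}
\Theta_N\equiv\frac{\tau}{\tau_0}=\frac{v}{L\sigma}\Big(W+\frac\epsilon2-\frac1{1+r^2}\Big),\qquad
\frac{dv}{d\sigma}=\frac{2L\,\Theta_N}{Y},\qquad Y=\sum_{i=1}^n\frac{1-a_i^2}{1+a_i^2},
\end{equation}
with $v(1)=1$.

Regard these expressions as functions of $(\sigma,t,v)$ in a small fixed convex complex neighbourhood of $[\sigma_-,\sigma_+]\times\{t^0\}\times\{1\}$. There (\ref{ra}) gives $r=(\rho\sigma/2v)(1+O(\rho^2))$. It gives $a_i=(\rho\sqrt{t_b}/2v)(1+O(\rho^2))$ in group $b$, and $a_i=1/2+O(v-1)$ for the remaining $N_0$ rotations. Hence $\Theta_N$ is analytic and bounded uniformly in $N$, and $Y/N=8/5+O(v-1)+O(L/N)$. The right side of the differential equation is thus $O(L/N)$. By Picard iteration its solution is analytic in $(\sigma,t)$, with $v=1+O(L/N)$. Substituting back,
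\[
\frac WL=\sum_b\frac{w_b\sigma^2}{\sigma^2+t_b}+\lambda\sigma^2+O(N^{-1/2}),
\]
and therefore
\begin{equation}\label{conv}
\Theta_N(\sigma;t)=\Theta(\sigma;t)+O(N^{-1/2})
\end{equation}
uniformly in a complex neighbourhood of $[\sigma_-,\sigma_+]\times\{t^0\}$. By Cauchy's estimates all derivatives converge as well.

\medskip\noindent\emph{The rest of the isobar.}
We claim that, for large $N$ and real $t$ near $t^0$,
\begin{equation}\label{tails}
\Theta_N<1\quad\text{for }\sigma\le\sigma_-,\qquad\qquad\Theta_N>1\quad\text{for }\sigma\ge\sigma_+ .
\end{equation}
Let $\sigma\le\sigma_-$. We may assume $\tau(\sigma)>0$. By (b), $M$ then increases on $[\sigma,1]$, so (\ref{ra}) gives $v\le1$ and $a_i(\sigma)\ge a_i(1)$. By (c), $r\le r(\sigma_-)<1$. Since $\epsilon(1+r^2)/2\le1$, equation (\ref{temp}) gives
\[
\Theta_N\le\frac{\rho}{2L}\,r(\sigma_-)\big(1+r(\sigma_-)^2\big)\sum_{i=1}^N\frac1{a_i(1)^2}
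\ \longrightarrow\ \sigma_-\Big(\lambda+\sum_b\frac{w_b}{t_b}\Big).
\]
By (\ref{slope}) the limit is $1/2$ at $t=t^0$.

Let $\sigma\ge\sigma_+$. Each of the $N_0$ rotations contributes at least $r^2/(1+r^2)$ to $W$, because $a_i<1$. In group $b$, (\ref{MJ}) gives $a_i/r\le J_i/s=\sqrt{t_b}/\sigma$. These groups thus contribute at least $\sum_b\lfloor Lw_b\rfloor/(1+t_b)$, which exceeds $1$ for large $N$. Hence $\tau\ge N_0r\ge N_0r(\sigma_+)$, and
\[
\Theta_N\ge\frac{\rho N_0\,r(\sigma_+)}{2L}\ \longrightarrow\ \frac{\lambda\sigma_+}4=2 .
\]
This proves (\ref{tails}).

\medskip\noindent\emph{Exact solution of Maxwell's law.}
Up to an additive constant and a positive factor, $F$ equals
\[
\cF_N(\sigma;t)=\int_1^\sigma\big(\Theta_N(\sigma';t)-1\big)\,d\sigma'.
\]
Let $\sigma_i=1+i/N$ for $i=1,\dots,m$. Let $\xi_0,\dots,\xi_\delta$ list these points, with $\sigma_i$ repeated $2k_i$ times. We impose on the divided differences the $\delta$ equations
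\begin{equation}\label{dd}
\cF_N[\xi_0,\dots,\xi_j]=0,\qquad j=1,\dots,\delta,
\end{equation}
with unknowns $t_1,\dots,t_\delta$ and with the other $t_b$ kept at $t_b^0$. By (\ref{conv}), the left sides converge, together with their $t$-derivatives, to
\[
\frac1{j!}\,\partial_\sigma^{\,j-1}\big(\Theta(\sigma;t)-1\big)\Big|_{\sigma=1}.
\]
These limits vanish at $t^0$. Their Jacobian there is a nonzero multiple of the Wronskian of the functions $\sigma/(\sigma^2+t^0_b)^2$, $b\le\delta$, at $\sigma=1$. Removing the common factor $\sigma$ and passing to $x=\sigma^2$ changes this Wronskian only by a nonzero factor. What remains is a nonzero multiple of
\[
\det\big[(1+t_b^0)^{-j-1}\big]_{j,b=1}^{\delta},
\]
which is a nonzero Vandermonde determinant. A nondegenerate zero persists under $C^1$-small perturbations. So for every large $N$ the equations (\ref{dd}) have a real solution $t$, and it tends to $t^0$.

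For this $t$, Newton's interpolation formula reads
\[
\cF_N(\sigma)-\cF_N(\sigma_1)=\cF_N[\xi_0,\dots,\xi_\delta,\sigma]\ \prod_{i=1}^m(\sigma-\sigma_i)^{2k_i}.
\]
The first factor on the right converges uniformly on $[\sigma_-,\sigma_+]$ to $(\sigma-1)^{-2k}\int_1^\sigma(\Theta-1)\,d\sigma'$, which is continuous and strictly positive. So for large $N$ the global minima on this interval are exactly the $\sigma_i$, with orders $k_i$. By (\ref{tails}), $\cF_N$ decreases to the left of the interval and increases to its right. The $\sigma_i$ are therefore the global minima on $\sigma>0$.

\medskip\noindent\emph{The critical isotherm.}
Differentiating (\ref{var}) with respect to $g^2$ gives $V=\frac{8\pi}{n(n+1)}\sum_iz_i$. At $g=1$, equation (\ref{stat}) gives $\sum_iz_i=M-ny$, with $y=u-sr$. Using $\partial_su=\tau/Y$, $n/Y\to5/4$ and $r+s\,\partial_sr=\rho(1+o(1))$, we find at the critical point
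\[
\frac{\partial}{\partial s}\sum_iz_i=\tau\Big(1-\frac nY\Big)+n\,(r+s\,\partial_sr)=\frac L\rho\Big(\frac4{3\delta}-\frac12+o(1)\Big).
\]
This is nonzero for large $N$, since $\delta\ge3$. Hence $(\partial T/\partial P)_{S,J}=(\partial V/\partial S)_{P,J}\ne0$. On the critical isobar $T-T_0$ has a zero of exact order $\delta$ in $S$. By the implicit function theorem, $P-P_c$ has a zero of exact order $\delta$ in $S$ on the critical isotherm, while $V-V_c$ has a simple zero there. This is (\ref{delta}).
\end{proof}

The patterns $(k_1,k_2)=(1,1)$ and $(k_1)=(2)$ are the usual equal area law and the usual critical point, the two that occur for the RN-AdS black hole. Theorem \ref{th3} shows that with enough conjugate pairs every other finite pattern occurs too.

\section{Conclusions}

The thermodynamic identity and Maxwell's law of \cite{ZJ} concern a black hole with three conjugate pairs. We treated arbitrarily many pairs by writing the mass as the minimum (\ref{var}), which gives the heat capacity of every ensemble through (\ref{heat}). We showed that the maximal number of coexisting Myers-Perry phases is exactly $\lfloor N/2\rfloor+\epsilon$. We also showed that Kerr-AdS black holes in high dimension realize every finite pattern of coexisting critical phases as global minima of the free energy. The exponent $\delta=3$ is therefore not universal in vacuum Einstein gravity: every larger odd value occurs, without matter fields or higher curvature terms.

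Our upper bound is proved only at $P=0$, so the value $N+1$ proposed in \cite{WM} for positive pressure remains open. We have not estimated the dimension $d_0$ in Theorem \ref{th3}. We make no claim about dynamical stability, or about competition with solutions outside the Kerr-AdS family.

\end{document}
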